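\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand\A{\mathbb{A}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\LL{\mathbb{L}}
\newcommand\OC{\mathcal{O}}
\newcommand\HC{\mathcal{H}}
\newcommand\SC{\mathcal{S}}
\newcommand\TC{\mathcal{T}}
\newcommand\KC{\mathcal{K}}
\newcommand\CC{\mathcal{C}}
\newcommand\NC{\mathcal{N}}
\newcommand\EC{\mathcal{E}}
\newcommand\FC{\mathcal{F}}
\newcommand\XF{\mathfrak{X}}
\newcommand\UF{\mathfrak{U}}
\newcommand\YF{\mathfrak{Y}}
\newcommand\Xb{\overline{\mathfrak{X}}}
\newcommand\eps{\varepsilon}
\newcommand\Ainf{A_{\mathrm{inf}}}
\newcommand\Acris{A_{\mathrm{cris}}}
\newcommand\FM{\alpha^{\mathrm{FM}}_{r,n}}
\newcommand\tr{\mathrm{tr}}
\newcommand\gp{\mathrm{gp}}
\newcommand\QS{\mathrm{QS}}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Spa{Spa}
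\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Div{Div}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\title[Optimal constants for period morphisms]{Optimal constants in the comparison between syntomic cohomology and $p$-adic nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Tsuji, Colmez--Nizio{\l} and Gilles, the geometric syntomic sheaves of weight $r$ are $p^N$-isomorphic to $p$-adic nearby cycles in degrees at most $r$. We show that the least possible constant is $N=r$, for every prime $p$ and for log smooth formal schemes that need not be semistable. We also compute, in each degree, the exact exponent of the kernel and cokernel of the Fontaine--Messing map. In the arithmetic case we remove the dependence on the base field: the optimal constant for that map is $r+a+v_p(a!)$, where $a=\lfloor r/(p-1)\rfloor$. The main step is to show that the Fontaine--Messing sheaves are obtained from the prismatic sheaves $\Z_p(r)$ by adjoining the divided powers of $t^{p-1}/p$.
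\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The syntomic approach to $p$-adic comparison theorems rests on a local statement: in degrees at most $r$, the syntomic complex of weight $r$ computes $p$-adic nearby cycles up to a bounded power of $p$. For semistable reduction this was proved by Tsuji \cite{Ts} over an algebraic closure and by Colmez--Nizio{\l} \cite{CN} over the base field. Gilles \cite{Gi} gave a direct proof of the geometric statement by means of $(\varphi,\Gamma)$-modules. This article determines the power of $p$ that is really lost.

\subsection{Statement of the main theorems}

Let $p$ be any prime. Let $\OC_K$ be a complete discrete valuation ring of characteristic $(0,p)$ with perfect residue field $\kappa$ and uniformizer $\varpi$, and let $C$ be the completion of $\overline K$. Let $\XF$ be a nonempty fine saturated $p$-adic log formal scheme, log smooth of relative dimension $d$ over $\OC_K$ with its standard log structure. We assume that its special fibre is reduced, and put $\Xb=\XF_{\OC_C}$. This class contains the semistable formal schemes, with or without horizontal divisor, their products and their base changes. For statements about $\Xb$ reducedness is no restriction, since it is obtained locally by a saturated base change to a finite extension of $K$.

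Let $\SC_n(r)$ be the syntomic complex modulo $p^n$, defined with $p^r-\varphi$ as in \cite{CN,Gi}. Let $i$ be the inclusion of the special fibre and $j$ the morphism from the locus of the generic fibre where the log structure is trivial; we write $\overline i,\overline j$ for $\Xb$. Put
\[
a(r)=\Big\lfloor \frac r{p-1}\Big\rfloor,\qquad c(r)=a(r)+v_p(a(r)!),\qquad \Z_p(r)'=p^{-c(r)}\Z_p(r).
\]
Thus $c(r)=0$ for $r\le p-2$, and $c(r)\le pr/(p-1)^2\le 2r$ in general. We write $\FM$ for the Fontaine--Messing map, in Tsuji's normalization (\S\ref{sFM}).

The main theorem of \cite{Gi} provides, for semistable $\XF$ and $0\le k\le r$, a morphism
\begin{equation}\label{map}
\HC^k(\SC_n(r)_{\Xb})\longrightarrow \overline i^*R^k\overline j_*\Z/p^n(r)'
\end{equation}
which is a $p^N$-isomorphism: its kernel and cokernel are killed by $p^N$. The local computation in \cite[\S6.2]{Gi} gives $N=70r$. In \cite{Ts} the constant depends on $p$, $r$ and $k$, and in \cite{CN} it is linear in $r$ with an unspecified universal coefficient.

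\begin{The}\label{A}
Let $0\le k\le r$ and $n\ge1$.
\begin{enumerate}
\item There are natural Galois-equivariant morphisms $\beta$ as in \eqref{map} and $\gamma$ in the opposite direction such that $\beta\gamma=p^r$ and $\gamma\beta=p^r$. In particular $\beta$ is a $p^r$-isomorphism. On $\HC^k$ we have $\FM=p^{c(r)-c(r-k)}\beta$.
\item If $k\le d$, $r\ge1$ and $n\ge 2r$, no morphism of abelian sheaves \eqref{map} is a $p^{r-1}$-isomorphism.
\item If $k\le d$, the kernel and the cokernel of $\FM$ on $\HC^k$ both have exponent exactly $p^{\min(n,N)}$, where $N=r+c(r)-c(r-k)$.
\end{enumerate}
\end{The}

So $N=r$ is optimal for each individual $\XF$ and each $k\le\min(r,d)$. For $k>d$ the target of \eqref{map} is zero.

In the arithmetic case, \cite[Th.~1.1]{CN} gives a constant that depends on the ramification index of $K$, unless $K$ contains enough roots of unity. Colmez and Nizio{\l} suggest in \cite[\S1.1.2]{CN} that the constants of their local theorem should depend only on the different of $K$. They do not depend on $K$ at all.

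\begin{The}\label{B}
There is a natural morphism $\tau_{\le r}i^*Rj_*\Z/p^n(r)'\to\tau_{\le r}\SC_n(r)_{\XF}$ in the derived category whose two composites with $\tau_{\le r}\FM$ are multiplication by $p^{r+c(r)}$. Hence, for $k\le r$, the maps
\[
\HC^k(\SC_n(r)_\XF)\to i^*R^kj_*\Z/p^n(r)',\qquad
H^k(\XF,\SC_n(r))\to H^k(\XF_{K,\tr},\Z/p^n(r)')
\]
induced by $\FM$ are $p^{r+c(r)}$-isomorphisms. The same holds for $\Xb$. If $k=r\le d$, the kernel and the cokernel of the first map have exponent exactly $p^{\min(n,r+c(r))}$, for every $K$.
\end{The}

In the arithmetic case we do not compute the exponent in the individual degrees $k<r$.

\subsection{Proof of Theorems \ref{A} and \ref{B}}

Both theorems come from a statement that involves no geometry. Let $\QS$ be the site of $p$-complete, $p$-torsion-free quasisyntomic rings \cite[\S4]{BMS}. It carries the prismatic sheaves $\Z_p(r)$, the crystalline period sheaf $\A$, and the sheaves
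\[
\TC(r)=(F^r\A)^{\varphi=p^r},
\]
which are the quasisyntomic form of those of Fontaine--Messing \cite{FM}. Fix a generator $\eps$ of $\Z_p(1)(\OC_C)$, and put $t=\log[\eps]$ and $t^{\{i\}}=t^i/p^{c(i)}$.

\begin{The}\label{C}
The natural map $\iota:\Z_p(r)\to\TC(r)$ is injective and its cokernel is killed by $p^{c(r)}$. On $\OC_C$-algebras it induces an isomorphism of sheaves of graded rings
\[
\Big(\bigoplus_{i\ge0}\Z_p\,t^{\{i\}}\Big)\otimes_{\Z_p[t]}\bigoplus_{r\ge0}\Z_p(r)\xrightarrow{\ \sim\ }\bigoplus_{r\ge0}\TC(r),
\]
where $t$ acts on the second factor as $\eps$.
\end{The}

Antieau--Mathew--Morrow--Nikolaus \cite[Th.~F and \S6]{AMMN} identified the two sides up to isogeny, and integrally for $r\le p-2$. We prove Theorem \ref{C} in \S\ref{s3} by filtering $\A$ by Fontaine's ideals, generated by the $t^{\{i\}}$, and recognizing the Nygaard filtration on the graded pieces.

In \S\ref{s4} we attach to each sheaf $\FC$ on $\QS$ a complex $\FC^{\log}$ on $\XF$. It is a form of the cohomology of the infinite root stack. This way of handling log structures is due to Bhatt--Clausen--Mathew, and was developed by Binda--Lundemo--Merici--Park \cite{BLMP} and Diao--Yao \cite{DY}. We check that $\Z/p^n(r)^{\log}$ computes nearby cycles in degrees $\le r$. This is a logarithmic variant of \cite[Th.~10.1]{BMS} (see \cite{CDN} for a semistable analogue), and we deduce it from theorems of Bhatt--Mathew \cite{BM} and Bloch--Kato--Hyodo \cite{BK,Hy}.

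Theorem \ref{B} then follows: a factor $p^r$ is lost in dividing the Frobenius, and a factor $p^{c(r)}$ in inverting $\iota$. Over $\OC_C$ the graded pieces of $\TC(r)$ contribute to pairwise distinct cohomological degrees, so the second loss can be avoided one degree at a time (\S\ref{s5}). The idea of reducing to $k=r$ by multiplication by $t^{\{r-k\}}$ is Tsuji's \cite[Th.~2.3.2 and 3.3.2]{Ts}, and Proposition \ref{exact} is modelled on his results. The lower bounds are proved in \S\ref{s6} by a computation with power series.

\medskip
\noindent\textbf{Notation and conventions.}
We work in derived $\infty$-categories and write $[A\to B]$ for the homotopy fibre. For a complex of sheaves $\FC$ we put $\FC_n=\FC\otimes^L\Z/p^n$. Totalizations commute with filtered colimits of complexes that are uniformly bounded below. Cotangent complexes $\LL$ of log rings are Gabber's, and are taken over $\Z_p$ unless a base is indicated. Big sites are cut off at a suitable cardinal. We abbreviate ``quasiregular semiperfectoid'' to \emph{qrsp}. These rings form a basis of $\QS$, and we describe sheaves by their values on this basis.

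\section{Syntomic cohomology and local models}

We treat together the \emph{arithmetic case} ($\XF$ over $\OC=\OC_K$) and the \emph{geometric case} ($\Xb$ over $\OC=\OC_C$).

\subsection{Local models}

\'Etale locally, $\XF$ is strict \'etale over the completion of $\OC_K[P_1]/([\rho]-\varpi)$. Here $P_1$ is a sharp fine saturated monoid and $\rho\in P_1$ is a nonzero element such that
\begin{equation}\label{red}
v(\rho)\in\{0,1\}\quad\text{for each primitive generator $v$ of a ray of the dual cone.}
\end{equation}
Indeed, for the stalk of the characteristic monoid, \eqref{red} says that the special fibre is reduced. Then $\rho$ is primitive, so there is a chart sending it to $\varpi$. The resulting strict morphism is smooth, and one adds invertible coordinates. The chart is \emph{semistable} if $P_1=\N^{d+1}$ and $\rho=e_0+\dots+e_b$.

Put $P_0=\N\rho$ in the arithmetic case and $P_0=\Q_{\ge0}\rho$ in the geometric case, and map $P_0$ to $\OC$ by $q\rho\mapsto\varpi^q$ for a compatible choice of roots. Let $P=P_1+P_0$, and let $P_\Q$ be the rational cone that it spans. Condition \eqref{red} gives $P^{\gp}\cap P_\Q=P$. We call $\UF=\Spf\widehat R$ \emph{small} if $R$ is \'etale over
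\[
\OC\otimes_{\Z[P_0]}\Z[P]=\OC[P_1]/([\rho]-\varpi),
\]
with the log structure defined by $P$. We write $U_\tr$ for the locus of its generic fibre where $P$ is invertible, and $\Psi_n(r)$ for the complex of nearby cycles $\UF\mapsto R\Gamma(U_\tr,\Z/p^n(r))$.

\subsection{The syntomic complex}

It is defined by absolute log crystalline cohomology:
\[
\SC_n(r)(\UF)=[R\Gamma_{\rm cris}(\UF_n,\mathcal J^{[r]})\xrightarrow{p^r-\varphi}R\Gamma_{\rm cris}(\UF_n)].
\]
For small $\UF$ and $r\ge0$, the natural map from Hodge-filtered log derived de Rham cohomology
\begin{equation}\label{dRcris}
F^r\mathrm{dR}_{(R,P)}/p^n\longrightarrow R\Gamma_{\rm cris}(\UF_n,\mathcal J^{[r]})
\end{equation}
is a quasi-isomorphism. In the arithmetic case $\UF$ is cut out by one equation in an \'etale $W(\kappa)[P]$-algebra, so this is \cite[Th.~7.22]{Bh} for $r=0$ and \cite[\S1.9]{Be} for the quotients by the filtration. The geometric case follows by passing to the limit over finite extensions of $K$.

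\subsection{The Fontaine--Messing map}\label{sFM}

For $S\in\QS$ qrsp, let $\A(S)=\Acris(S/p)$, with the completed divided power filtration $F^\bullet$ of the kernel of $\A(S)\to S$. This is the $p$-completed derived de Rham cohomology of $S$ with its Hodge filtration. The ring $\A(S)$ and its quotients $\A(S)/F^r$ are $p$-complete and $p$-torsion-free (\cite[\S8]{BMS}, \cite[\S6]{AMMN}). Put $F^r_p\A=\{x\in F^r\A:\varphi(x)\in p^r\A\}$ and
\[
\KC(r)=[F^r\A\xrightarrow{p^r-\varphi}\A],\qquad \KC'(r)=[F^r_p\A\xrightarrow{1-p^{-r}\varphi}\A].
\]
There are morphisms of complexes
\begin{equation}\label{fg}
f=(p^r,1):\KC(r)\to\KC'(r),\qquad g=(1,p^r):\KC'(r)\to\KC(r),
\end{equation}
and both composites are $p^r$.

Call an affine log formal scheme $(\Spf S,M_S)$ \emph{divisible} if $S\in\QS$ and $M_S$ has a chart by a uniquely divisible integral monoid. If $S$ is also qrsp, then $M_S$ extends uniquely to the divided power thickening $\A(S)/p^n$ \cite[\S1.17]{Be}. A morphism $(\Spf S,M_S)\to\UF$ therefore gives, by evaluation on this thickening, a natural map
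\begin{equation}\label{ev}
\SC_n(r)(\UF)\longrightarrow\KC(r)(S)/p^n.
\end{equation}

Let $\Spa(A,A^+)\to U_\tr$ be a morphism from a strictly totally disconnected perfectoid space. The log structure on $\Spf A^+$ defined by $A^+\cap A^\times$ is divisible, with chart $\Hom(\Q_{\ge0},A^+\cap A^\times)$, and it maps naturally to $\UF$. The fundamental exact sequence \cite[A3.26]{Ts} identifies $\KC'(r)(A^+)/p^n$ with $\Z/p^n\cdot t^{\{r\}}=\Z/p^n(r)'$, as sheaves in $(A,A^+)$. The limit over all $(A,A^+)$ computes the $v$-cohomology of $U_\tr$, which equals its \'etale cohomology \cite[\S14]{Sc}. Composing \eqref{ev} with $f$ and taking this limit gives
\[
\FM:\SC_n(r)(\UF)\longrightarrow R\Gamma(U_\tr,\Z/p^n(r)').
\]
This is the construction of \cite[\S3.1]{Ts}, recalled in \cite[\S4.7]{CN} and \cite[\S7.2]{Gi}, with the $v$-topology in place of Galois cochains. The use of $f$ fixes the normalization: a syntomic symbol is sent to $p^r$ times the Galois symbol.

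From now on we identify $\Z_p(r)'$ with $\Z_p(r)$ by multiplication by $p^{c(r)}$. Then $t^{\{r\}}$ corresponds to $\eps^r$, and $\FM$ takes values in $\Psi_n(r)$.

\section{Period sheaves}\label{s3}

\subsection{Prismatic cohomology}

Let $S\in\QS$ be qrsp. Let $\Delta=\Delta_S$ be its prismatic cohomology, with Nygaard filtration $\NC^\bullet$. We use the following known facts.

\smallskip
(a) One has $\Delta_{S/p}=\A(S)$. The resulting $\varphi$-equivariant map $\Delta\to\A$ sends $\NC^s$ into $F^s\A$, and $\Delta/\NC^s\to\A/F^s\A$ becomes bijective after inverting $p$ \cite[Th.~4.6.1, \S5.4, Prop.~5.5.12]{BL}. As $\Delta/\NC^s$ is $p$-torsion-free, $\NC^s$ is the inverse image of $F^s\A$.

\smallskip
(b) The complex $\Z_p(r)=[\NC^r\Delta\{r\}\xrightarrow{1-\varphi_r}\Delta\{r\}]$ is a $p$-torsion-free sheaf placed in degree $0$ \cite[Th.~14.1]{BS}, and $\Z_p(1)=T_p\mathbb G_m$. The map $S\to S/p$ induces multiplicative maps $\iota:\Z_p(r)\to\A^{\varphi=p^r}$, with $\iota(x)=\log[x]$ for $r=1$ \cite[\S7]{BL}.

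\smallskip
(c) The complex $\Z_p(r)$ is unchanged by Nygaard completion. Each $(\NC^s/\NC^{s+1})/p$ is functorially a finite iterated extension of shifts of the $\wedge^j\LL_S/p$ \cite[\S7.4, Rem.~5.5.8]{BL}.

\smallskip
Now let $S$ be an $\OC_C$-algebra. Put $\mu=[\eps]-1$, $\xi=\mu/\varphi^{-1}(\mu)$ and $\tilde\xi=\varphi(\xi)$, so that $\varphi(\mu)=\tilde\xi\mu$ and $\tilde\xi\equiv p\bmod\mu$. We identify the prism of $\OC_C$ with $(\Ainf,\tilde\xi)$.

\smallskip
(d) The ring $\Delta$ is $(p,\mu)$-complete and $\tilde\xi$-torsion-free, and $\NC^s=\varphi^{-1}(\tilde\xi^s\Delta)$. The $S$-algebra $\overline\Delta=\Delta/\tilde\xi$ is the completed union of an increasing filtration $\Fil_j$, with $\Fil_{-1}=0$, whose graded pieces are the $p$-torsion-free modules $(\wedge^j\LL_{S/\OC_C})^\wedge[-j]$. The map $\varphi_s=\tilde\xi^{-s}\varphi$ induces $\NC^s/\NC^{s+1}\cong\Fil_s$ \cite[\S7, Th.~12.2]{BS}. The K\"unneth formula for $S/p=S\otimes^L_{\OC_C}\OC_C/p$ gives $\A=\Delta\widehat\otimes^L_{\Ainf}\Acris$.

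\smallskip
(e) The module $\Delta\{1\}$ has a generator for which $\Z_p(s)=[\NC^s\xrightarrow{1-\varphi_s}\Delta]$ and $\eps$ corresponds to $\mu$ \cite[\S2.6]{BL}. Since $\iota(\eps)=t$, we get $\iota(y)=w^sy$ on $\Z_p(s)$, where $w=t/\mu$. By (a), $\iota$ takes values in $\TC(s)$.

\smallskip
The image of $\mu$ in $\overline\Delta$ is $\zeta_p-1$, so $(\tilde\xi,\mu)$ is a regular sequence in $\Delta$. Hence $\Delta$ is flat over $\Z_p[[\mu]]$. Put $\NC^{-1}=\Delta$ and $\varphi_{-1}=\tilde\xi\varphi$. For $s\ge0$ we then have
\begin{equation}\label{mu}
\mu y\in\NC^s\iff y\in\NC^{s-1},\qquad \varphi_s(\mu y)=\mu\,\varphi_{s-1}(y).
\end{equation}
The map $1-\varphi_{-1}$ is bijective by completeness. Let $\CC(0)=\Z_p(0)$ and $\CC(s)=\Z_p(s)/\eps\Z_p(s-1)$ for $s\ge1$. By (b) and the snake lemma there is an exact sequence of sheaves
\begin{equation}\label{Cs}
0\to\CC(s)\to\NC^s/\mu\NC^{s-1}\xrightarrow{1-\varphi_s}\Delta/\mu\to0.
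\end{equation}
All three terms are $p$-torsion-free, because they embed in $\Delta/\mu$.

\subsection{Fontaine's filtration}

Let $\Lambda$ be the ring of series $\sum_{i\ge0} a_it^{\{i\}}$ with $a_i\in\Z_p$ tending to $0$. It contains $\Z_p[[\mu]]$, the element $w$ is a unit of $\Lambda$, and
\begin{equation}\label{Fon}
\Ainf\widehat\otimes_{\Z_p[[\mu]]}\Lambda\xrightarrow{\ \sim\ }\Acris
\end{equation}
(\cite[\S5.2]{Fo}, \cite[A3]{Ts}). This includes $p=2$. Indeed $\mu^{p-1}\in\xi^p+p\xi\Ainf$, so the divided powers of $\mu^{p-1}/p$ are related to the $\xi^{pj}/(pj)!$ by an invertible triangular matrix. They therefore form a basis of both sides modulo $p$ over $\Ainf/(p,\xi^p)$.

Let $\Lambda^{[i]}$ be the ideal of series with $a_0=\dots=a_{i-1}=0$. Then $\Lambda^{[i]}/\Lambda^{[i+1]}=\Z_pt^{\{i\}}$ is killed by $\mu$, and $w\equiv1\bmod\Lambda^{[1]}$. By (d) and \eqref{Fon} we have $\A=\Delta\widehat\otimes_{\Z_p[[\mu]]}\Lambda$. By flatness, the $\A^{[i]}=\Delta\widehat\otimes_{\Z_p[[\mu]]}\Lambda^{[i]}$ form a decreasing sequence of $p$-complete ideals of $\A$, and
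\begin{equation}\label{gr}
t^{\{i\}}:\Delta/\mu\xrightarrow{\ \sim\ }\A^{[i]}/\A^{[i+1]}.
\end{equation}
In particular $\A/\A^{[i]}$ is $p$-torsion-free. We have $\varphi(\A^{[i]})\subset p^i\A^{[i]}$. We also have $\A^{[i]}\subset F^i\A$, since $t\in F^1\A$ and $\A/F^i\A$ is $p$-complete and $p$-torsion-free.

The next lemma is the main computation.

\begin{Lem}\label{key}
Let $0\le i\le r$ and $s=r-i$. Under \eqref{gr}, the image of $F^r_p\A\cap\A^{[i]}$ in $\Delta/\mu$ is $\NC^s/\mu\NC^{s-1}$, and $p^{-r}\varphi$ induces $\varphi_s$ on it.
\end{Lem}

\begin{proof}
For every $l$, the map $p^{-r}\varphi$ sends $F^r_p\A\cap\A^{[l]}$ into $\A^{[l]}$, because $\A/\A^{[l]}$ is $p$-torsion-free. If $y\in\NC^s$, then $t^{\{i\}}w^sy\in F^r\A$, and the identity $\tilde\xi\varphi(w)=pw$ gives
\[
\varphi(t^{\{i\}}w^sy)=p^r\,t^{\{i\}}w^s\varphi_s(y).
\]
It remains to prove the following. If $x\in F^r_p\A\cap\A^{[i]}$ and $x\equiv t^{\{i\}}y\bmod\A^{[i+1]}$, then $y\in\NC^s+\mu\Delta$. We may assume $s\ge1$.

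Since $\varphi(x)\in p^r\A^{[i]}$, we have $p^i\varphi(y)\in p^r(\Delta/\mu)$. Hence
\begin{equation}\label{c1}
\varphi(y)\in(p^s,\mu)\Delta.
\end{equation}
Choose $m$ with $p^m\Lambda^{[i]}\subset\mu^i\Z_p[[\mu]]+\Lambda^{[r]}$, and write $p^mx\equiv\mu^iy'\bmod\A^{[r]}$ with $y'\in\Delta$. Then $\mu^iy'$ maps into $F^r\A$, so $y'\in\NC^s$ by (a) and \eqref{mu}. In \eqref{gr} we read $p^my\equiv p^{c(i)}y'\bmod\mu$. Hence
\begin{equation}\label{c2}
p^my\in\NC^s+\mu\Delta.
\end{equation}

Conditions \eqref{c1} and \eqref{c2} depend only on $y$ modulo $\mu$. Suppose that $y\in\NC^j$ with $0\le j<s$. We shall move $y$ into $\NC^{j+1}$ by subtracting a multiple of $\mu$.

Modulo $\mu$ we have $\varphi(y)=p^j\varphi_j(y)$. So \eqref{c1} gives $\varphi_j(y)\in(p,\mu)=(\tilde\xi,\mu)$, and we can write $\varphi_j(y)=\mu z$ in $\overline\Delta$. By \eqref{c2} and \eqref{mu}, $p^my\in\NC^{j+1}+\mu\NC^{j-1}$. Applying $\varphi_j$ gives $p^m\mu z\in\Fil_{j-1}$. Now $\overline\Delta/\Fil_{j-1}$ is $p$-torsion-free and $\zeta_p-1$ divides $p$, so $z\in\Fil_{j-1}$. Choose $z'\in\NC^{j-1}$ with $\varphi_{j-1}(z')=z$ in $\overline\Delta$. Then $\varphi_j(y-\mu z')=0$ in $\overline\Delta$, that is, $y-\mu z'\in\NC^{j+1}$. Induction on $j$ finishes the proof.
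\end{proof}

\subsection{The fundamental exact sequence}

\begin{Pro}\label{filt}
On $\QS$, the map $\TC(r)\to\KC'(r)$ is a quasi-isomorphism. On $\OC_C$-algebras, put $\TC^{[i]}=\TC(r)\cap\A^{[i]}$. Then $\TC^{[r+1]}=0$, and for $0\le i\le r$ the map $t^{\{i\}}\iota:\Z_p(r-i)\to\TC^{[i]}$ induces an isomorphism
\[
\CC(r-i)\xrightarrow{\ \sim\ }\TC^{[i]}/\TC^{[i+1]}.
\]
\end{Pro}

\begin{proof}
Since $\Z_p\to\OC_C$ is a quasisyntomic cover, we may work over $\OC_C$. Filter both terms of $\KC'(r)$ by intersecting with the $\A^{[i]}$. We have $\A^{[r+1]}\subset F^r_p\A$, and $p^{-r}\varphi$ is divisible by $p$ on $\A^{[r+1]}$. So step $r+1$ of the filtration is acyclic. By Lemma \ref{key} and \eqref{Cs}, the graded piece of index $i\le r$ is $\CC(r-i)$, placed in degree $0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may again work over $\OC_C$. Filter $\Z_p(r)$ by the $\eps^i\Z_p(r-i)$. The map $\iota$ respects the filtrations, and on the graded piece $\CC(r-i)$ it is multiplication by $p^{c(i)}$. So it is injective. By Proposition \ref{filt},
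\[
\TC(r)=\sum_{i=0}^r t^{\{i\}}\iota(\Z_p(r-i)).
\]
Since $c(i)\le c(r)$, the cokernel of $\iota$ is killed by $p^{c(r)}$.

Filter the weight $r$ part of the tensor product by the degree in $t$ of the first factor. Its graded piece of index $i$ is a quotient of $\CC(r-i)$, which maps isomorphically onto $\TC^{[i]}/\TC^{[i+1]}$. This proves the last assertion.
\end{proof}

We obtain a morphism $\sigma=p^{c(r)}\iota^{-1}:\TC(r)\to\Z_p(r)$ of sheaves on $\QS$. It satisfies
\begin{equation}\label{sigma}
\sigma\iota=p^{c(r)},\qquad\iota\sigma=p^{c(r)},\qquad \sigma\circ t^{\{i\}}\iota=p^{c(r)-c(i)}\eps^i\quad\text{over }\OC_C.
\end{equation}
From now on we identify $\KC'(r)$ with $\TC(r)$.

\section{Passage to log formal schemes}\label{s4}

\subsection{Divisible covers}

For a log formal scheme $\YF$, let $\Div(\YF)$ be the category of divisible log formal schemes over $\YF$, with strict quasisyntomic covers. For a bounded below complex of sheaves $\FC$ on $\QS$, put
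\[
\FC^{\log}(\YF)=\lim_{(\Spf S,M_S)\in\Div(\YF)}R\Gamma(S,\FC).
\]
This is an \'etale sheaf in $\YF$, and it commutes with limits in $\FC$. The limit may be restricted to qrsp rings $S$. In the geometric case, $\FC$ need only be defined on $\OC_C$-algebras.

Let $\UF$ be small. Let $L$ be the lattice $P^\gp$ in the arithmetic case and $P^\gp/\Q\rho$ in the geometric case, and let $m\mapsto\overline m$ be the projection $P^\gp\to L$. For a saturated monoid $Q$ with $P\subset Q\subset P_\Q$, embed $P$ in $Q\oplus L$ by $m\mapsto(m,\overline m)$. The group $\Xi_Q=(Q^\gp\oplus L)/P^\gp$ embeds in $L\otimes\Q$ by $(q,l)\mapsto\overline q-l$. Put
\[
B^j_Q=R\otimes_{\Z[P]}\Z[Q\oplus L\oplus\Xi_Q^j],\qquad\YF^j_Q=\Spf\widehat B^j_Q,
\]
with the log structure defined by $Q$. The ring $B^0_Q$ is graded by $\Xi_Q$, and its part of degree $0$ is $R$ because $Q\cap P^\gp=P$. The group $T_Q=\Hom(\Xi_Q,\mathbb G_m)$ thus acts on $\YF^0_Q$ over $\UF$, and $\YF^\bullet_Q$ is the simplicial object of this action. For $Q=P_\Q$ we use the subscript $\infty$.

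\begin{Lem}\label{cover}
\begin{enumerate}
\item We have $\FC^{\log}(\UF)=\Tot\FC^{\log}(\YF_Q^\bullet)$ and, for $v$-cohomology, $\Psi_n(r)(\UF)=\Tot R\Gamma(Y^\bullet_{Q,\tr},\Z/p^n(r))$.
\item Each $\YF^j_\infty$ is divisible, so that $\FC^{\log}(\UF)=\Tot R\Gamma(\widehat B_\infty^\bullet,\FC)$.
\item There is a natural isomorphism $\wedge^i\LL_{(R,P)}/p\cong(\wedge^i\LL/p)^{\log}(\UF)$. In the geometric case, likewise, $(\wedge^i\LL_{-/\OC_C}/p)^{\log}(\UF)$ is the finite free module $\Omega^i_R/p$ of relative log differentials, placed in degree $0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) A lifting of $(\Spf S,M_S)\to\UF$ to $\YF^0_Q$ is an extension of $P\to\Gamma(M_S)$ to $Q\oplus L$. Two extensions agree modulo units, since $M_S^\gp/\OC^\times$ is torsion-free. They therefore differ by a unique element of $T_Q(S)$.

Extensions exist locally. Indeed $P^\gp$ is the sum of a lattice and a $\Q$-vector space. \'Etale locally, the image of a basis vector of the lattice is a unit times an element of the group generated by the divisible chart. Adjoining compatible roots of these units is a quasisyntomic cover. After it, the map extends to $P^\gp\otimes\Q$, and it sends $P_\Q$ into $M_S$ because $M_S$ is saturated. We send $L$ to $1$.

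Thus $\YF_Q^0$ represents a $T_Q$-torsor on $\Div(\UF)$, with \v Cech nerve $\YF^\bullet_Q$. This gives the first formula. The same argument with the monoids $A^+\cap A^\times$ gives the second.

(2) and (3). The monoid algebras above are flat over $\Z[P_0]$. Hence $B^j_\infty$ is $p$-torsion-free, and the tensor product defining it is also a derived tensor product. Its log cotangent complex over $(R,P)$ is therefore $B^j_\infty\otimes\Xi_\infty^{j+1}$, which vanishes modulo $p$. A uniquely divisible chart does not change the cotangent complex modulo $p$, since its monoid algebra over $\mathbb F_p$ is perfect \cite[\S7]{Bh}. So
\[
\LL_{B^j_\infty}/p\cong B^j_\infty\otimes^L_R\LL_{(R,P)}/p.
\]
The right side has Tor amplitude in $[-1,0]$ over $B^j_\infty/p$, which proves (2).

The complex $B^\bullet_\infty$ is the standard complex for the cohomology of the diagonalizable group $T_\infty$. It is thus $R$-linearly homotopy equivalent to the part of degree $0$ of $B^0_\infty$, which is $R$. Taking exterior powers and totalizing gives (3), over $\Z_p$ or over $\OC_C$. The isomorphism is induced by pullback of log cotangent complexes, so it is natural.
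\end{proof}

\begin{Pro}\label{cris}
The maps \eqref{ev} induce an isomorphism $\SC_n(r)\cong\KC_n(r)^{\log}$.
\end{Pro}

\begin{proof}
By \eqref{dRcris} and its naturality, it suffices to show that
\[
F^r\mathrm{dR}_{(R,P)}/p\longrightarrow\Tot F^r\mathrm{dR}_{B^\bullet_\infty}/p
\]
is a quasi-isomorphism for all $r\ge0$. For $r=0$ we use the conjugate filtration. It is exhaustive, and its graded pieces $\wedge^i\LL/p\,[-i]$ lie in degrees $\ge0$, so Lemma \ref{cover}(3) applies. The quotient by $F^r$ has a finite filtration with the same graded pieces, and the lemma applies again.
\end{proof}

\subsection{Comparison with nearby cycles}

The functor $\EC_n(r):S\mapsto R\Gamma(\Spec S[1/p],\Z/p^n(r))$ is a sheaf on $\QS$ \cite[Cor.~6.17]{BMarc}. There is a multiplicative map $\Z/p^n(r)\to\EC_n(r)$, given by Kummer theory in weight one \cite[Th.~8.3.1]{BL}. Evaluated on $\widehat B$, both functors commute with filtered colimits in $B$, by \cite[Cor.~8.4.11]{BL} and the Gabber--Fujiwara theorem. Restricting to the objects $\Spf A^+$ of \S\ref{sFM}, we obtain
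\[
e:\Z/p^n(r)^{\log}\longrightarrow\EC_n(r)^{\log}\longrightarrow\Psi_n(r).
\]
We use two theorems. Let $O$ be the strict henselization of a $p$-torsion-free regular ring at a point of characteristic $p$.

\smallskip
\noindent(BM) \cite[Th.~1.8]{BM}. The map $H^k(\widehat O,\Z/p^n(r))\to H^k(O[1/p],\Z/p^n(r))$ is bijective for $k<r$. For $k=r$ it is injective, and its image is generated by symbols of units of $O$.

\smallskip
\noindent(BKH) \cite{BK,Hy}. If the ring is semistable over the integers of a finite extension of $K$, then $H^r(O[1/p],\Z/p^n(r))$ is generated by symbols of units of $O[1/p]$.

\begin{Pro}\label{etale}
The map $e$ induces $\tau_{\le r}\Z/p^n(r)^{\log}\cong\tau_{\le r}\Psi_n(r)$.
\end{Pro}

\begin{proof}
The property of being an isomorphism in degrees $\le r$ is stable under limits. In particular it may be checked on sheaves or on sections.

(i) \emph{Reduction to semistable charts.} Subdivide the dual cone of $P_1$ into simplicial cones without adding rays. We obtain a proper log \'etale map $\pi:\UF'\to\UF$ whose source has simplicial charts satisfying \eqref{red}. It is an isomorphism on trivial loci. We have $R\pi_*\OC/p=\OC/p$, by the corresponding property of toric varieties and flatness over $\Z[P_0]$. By Lemma \ref{cover}(3) and the projection formula, $(\wedge^i\LL/p)^{\log}$ takes the same value on $\UF$ and $\UF'$. By (c), so does $\Z/p^n(r)^{\log}$.

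We may thus assume that the cone is simplicial. Its rays embed $P_1$ in $\N^{d+1}$, with $\rho=e_0+\dots+e_b$. Put $Q_m=\frac1m\N^{d+1}+P_0$ and $y_i=[e_i/m]$, and use the subscript $m$ for $Q_m$. The ring $B^j_m$ is \'etale over the quotient of $\OC[L\oplus\Xi_m^j][y_0,\dots,y_d]$ by
\begin{equation}\label{eqs}
[\overline\rho]\,(y_0\cdots y_b)^m-\varpi\ \text{ (arithmetic case)},\qquad y_0\cdots y_b-\varpi^{1/m}\ \text{ (geometric case)}.
\end{equation}
Here $[\overline\rho]$ is a unit, so each $\YF^j_1$ has a semistable chart. By Lemma \ref{cover}(1) we may assume that the chart of $\UF$ is semistable.

(ii) \emph{The map $\EC_n(r)^{\log}\to\Psi_n(r)$ is an isomorphism.} By Lemma \ref{cover}, its value on $\UF$ is the bottom arrow of the commutative square
\[
\xymatrix{
\varinjlim_m\Tot\EC_n(r)(\widehat B_m^\bullet)\ar[r]\ar[d]&\varinjlim_m\Tot R\Gamma(Y^\bullet_{m,\tr},\Z/p^n(r))\ar[d]\\
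\Tot\EC_n(r)(\widehat B_\infty^\bullet)\ar[r]&\Tot R\Gamma(Y^\bullet_{\infty,\tr},\Z/p^n(r)).}
\]
The left arrow is an isomorphism by continuity, and the right one by Lemma \ref{cover}(1).

For the top arrow, $\EC_n(r)(\widehat B^j_m)$ is the cohomology of the smooth affinoid generic fibre $Y^j_m$ \cite[\S3.2]{Hu}. The open subset $Y^j_{m,\tr}$ is the complement of the normal crossings divisor $y_{b+1}\cdots y_d=0$. By purity and \cite[Th.~3.8.1]{Hu}, the higher direct images of $\Z/p^n$ under this open immersion are generated, up to twist, by cup products of the Kummer classes of $y_{b+1},\dots,y_d$. These classes vanish at level $mp^n$. So the top arrow is an isomorphism.

(iii) \emph{The geometric case.} Let $K'/K$ be a finite extension, with ramification index $m$ and uniformizer $\varpi'$. Put $y_i=[e_i/m]$ for $i\ge1$, and $y'_0=\varpi'\varpi^{-1/m}[e_0/m]$. The rings
\[
\OC_{K'}[L\oplus\Xi_m^j][y'_0,y_1,\dots,y_d]/(y'_0y_1\cdots y_b-\varpi')
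\]
form a filtered system with colimit $\OC_{\overline K}\otimes_{\Z[P_0]}\Z[P_\Q\oplus L\oplus\Xi^j_\infty]$. Hence $\widehat B^j_\infty$ is the completion of a filtered colimit of semistable rings.

Each of $y'_0,y_1,\dots,y_b$ becomes a unit times a $p^n$-th power at a later stage. In the colimit, the symbols of (BKH) are therefore symbols of units. By (BM), the map $\Z/p^n(r)\to\EC_n(r)$ is an isomorphism in degrees $\le r$ at all stalks of $\Spec B^j_\infty/p$, and hence on $\widehat B^j_\infty$. We conclude by totalizing and using (ii).

(iv) \emph{The arithmetic case.} By \eqref{eqs} the rings $B^j_m$ are regular. By (BM), the fibre of $\Z/p^n(r)\to\EC_n(r)$ on $\widehat B^j_m$ lies in degrees $\ge r+1$. The same then holds on $\widehat B^j_\infty$, and for the fibre of $e$. It remains to see that $e$ is surjective on $\HC^r$.

Let $X_0,\dots,X_d$ be the coordinates of the chart. For $J\subset\{b+1,\dots,d\}$ put $X_J=\prod_{l\in J}X_l$. By \cite[Th.~3.5.13 and 3.8.1]{Hu}, a stalk of $\HC^r(\Psi_n(r))$ is $H^r(O[1/pX_J],\Z/p^n(r))$, where $O$ is a strict henselization of $R$ and $J$ is the full set.

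These groups are generated by symbols, for every $J$. For $J=\emptyset$ this is (BKH). For $J=J'\sqcup\{l\}$ we argue by induction with the Gysin sequence
\[
H^r(O[1/pX_{J'}])\to H^r(O[1/pX_J])\to H^{r-1}((O/X_l)[1/pX_{J'}]).
\]
The ring $O/X_l$ is zero or again semistable. A unit of the last ring is a monomial times a unit of $O/X_l$, so it lifts. The residue of $\{X_l,u_2,\dots,u_r\}$ is $\pm\{\overline u_2,\dots,\overline u_r\}$. This gives the induction step.

Finally, for the full set $J$, a unit of $O[1/pX_J]$ is a local section of $M_\UF^\gp$. Its $p^n$-th roots in $M_S^\gp$ form a torsor under $\mu_{p^n}=\Z/p^n(1)$ on the divisible site, and $e$ sends the class of this torsor to the Kummer class. Since $e$ is multiplicative, all symbols lie in its image.
\end{proof}

\subsection{Degrees above the weight}

\begin{Pro}\label{conc}
In the geometric case, $e$ induces $\Z/p^n(s)^{\log}\cong\tau_{\le s}\Psi_n(s)$. The complex $\CC_n(s)^{\log}$ is concentrated in degree $s$, and $\Z/p^n(s)^{\log}\to\CC_n(s)^{\log}$ is bijective on $\HC^s$.
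\end{Pro}

\begin{proof}
It suffices to show that $\CC_1(s)^{\log}$ lies in degrees $\le s$ for all $s$. Indeed, the same then holds for $\Z/p^n(s)^{\log}$ by d\'evissage, and Proposition \ref{etale} gives the first assertion. The others follow because $\CC_n(s)^{\log}$ is the cone of $\eps:\tau_{\le s-1}\Psi_n(s-1)\to\tau_{\le s}\Psi_n(s)$.

Put $E_s=((\NC^s/\mu\NC^{s-1})/p)^{\log}$. By \eqref{Cs}, $\CC_1(s)^{\log}=[E_s\xrightarrow{\mathrm{can}-\varphi_s}E_0]$. By (d) and Lemma \ref{cover}(3), the complex $((\NC^j/\NC^{j+1})/p)^{\log}$ lies in degrees $\le j$. So the cone of $E_{j+1}\to E_j$ lies in degrees $\le j$. Consequently $\mathrm{can}:\HC^k(E_s)\to\HC^k(E_0)$ is surjective for $k=s$ and bijective for $k>s$.

For $k>s$ the map $\HC^k(E_{s+1})\to\HC^k(E_s)$ is surjective. On $\NC^{s+1}$ we have $\varphi_s=\tilde\xi\varphi_{s+1}$, which vanishes modulo $(p,\mu)$. So $\varphi_s=0$ on $\HC^k(E_s)$, and $\mathrm{can}-\varphi_s$ is bijective in degrees $k>s$.

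It remains to prove surjectivity in degree $s$. The sheaves defining the $E_j$ are modules over the $S$-algebra $\Delta/(p,\mu)=\overline\Delta/(\zeta_p-1)$, on which $\varphi$ is the $p$-th power map. The stalks of $\HC^s(E_s)$ and $\HC^s(E_0)$ are thus modules over the stalk $O$ of $\OC_{\Xb}/(\zeta_p-1)$. The map $\mathrm{can}$ is linear, and $\varphi_s$ is Frobenius-semilinear.

By (d) and Lemma \ref{cover}(3), $\HC^s(E_0)=\Omega^s/(\zeta_p-1)$ is free of some finite rank $h$. Lift a basis along $\mathrm{can}$. On linear combinations of the lifts, $\mathrm{can}-\varphi_s$ is given by $x\mapsto x-\Phi x^{(p)}$ for an $h\times h$ matrix $\Phi$ over $O$. This is an \'etale endomorphism of the group $\mathbb G_a^h$, so it is surjective on the closed fibre. As $O$ is strictly henselian, it is surjective on $O$-points.
\end{proof}

\begin{Rem}\label{flat}
Put $H_n=\HC^k(\Psi_n(k))$ in the geometric case. Since $\CC(k)$ is $p$-torsion-free, the proposition gives exact sequences $0\to H_m\to H_{m+n}\to H_n\to0$. Therefore $H_n[p^m]=p^{n-m}H_n$ for $m\le n$.
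\end{Rem}

\section{Comparison with the Fontaine--Messing map}\label{s5}

We identify $\SC_n(r)$ with $\KC_n(r)^{\log}$ by Proposition \ref{cris}. We keep the names $f,g,\iota,\sigma$ for the maps obtained by applying $(-)_n^{\log}$.

\begin{Lem}\label{fact}
In both the arithmetic and the geometric case, $\FM$ is the composite
\[
\SC_n(r)\xrightarrow{\ f\ }\TC_n(r)^{\log}\xrightarrow{\ \sigma\ }\Z/p^n(r)^{\log}\xrightarrow{\ e\ }\Psi_n(r).
\]
\end{Lem}

\begin{proof}
Both maps are limits over $(A,A^+)$ of composites of \eqref{ev}, of $f$, and of a natural map $\KC'(r)(A^+)/p^n\to\EC_n(r)(A^+)$. After sheafification in $(A,A^+)$, the source and target of the last map are the sheaves $\Z/p^n\cdot t^{\{r\}}$ and $\Z/p^n(r)$, placed in degree $0$. For $\FM$ it sends $t^{\{r\}}$ to $\eps^r$ by definition. For the composite it does so because $\sigma(t^{\{r\}})=\eps^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, except for the last sentence]
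By Proposition \ref{etale}, the map $g\iota e^{-1}$ is defined on $\tau_{\le r}\Psi_n(r)$. By \eqref{fg}, \eqref{sigma} and Lemma \ref{fact}, both of its composites with $\tau_{\le r}\FM$ are $p^{r+c(r)}$. Hypercohomology in degrees $\le r$ depends only on $\tau_{\le r}$, which gives the global statement.
\end{proof}

Over $\OC_C$, the complex built with the divided Frobenius can be computed without any loss.

\begin{Pro}\label{exact}
In the geometric case, $\HC^k(\TC_n(r)^{\log})=0$ for $k>r$. For $0\le k\le r$ the map
\[
\theta=t^{\{r-k\}}\iota\,e^{-1}:\HC^k(\Psi_n(k))\longrightarrow\HC^k(\TC_n(r)^{\log})
\]
is an isomorphism.
\end{Pro}

\begin{proof}
By Propositions \ref{filt} and \ref{conc}, the complex $(\TC^{[i]}/\TC^{[i+1]})_n^{\log}$ is concentrated in degree $r-i$. This gives the vanishing.

Take $i=r-k$. Then $(\TC^{[i+1]})_n^{\log}$ lies in degrees $<k$, and $(\TC(r)/\TC^{[i]})_n^{\log}$ lies in degrees $>k$. Hence
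\[
\HC^k(\TC_n(r)^{\log})\xleftarrow{\ \sim\ }\HC^k((\TC^{[i]})_n^{\log})\xrightarrow{\ \sim\ }\HC^k(\CC_n(k)^{\log}).
\]
The map $t^{\{i\}}\iota$ factors through $\TC^{[i]}$. Its composite with $\TC^{[i]}\to\CC(k)$ is the projection $\Z_p(k)\to\CC(k)$, which is bijective on $\HC^k$ by Proposition \ref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Put
\[
\beta=\eps^{r-k}\theta^{-1}f,\qquad\gamma=g\,\theta\,\eps^{k-r}.
\]
Both composites are $p^r$ by \eqref{fg}. A change of generator multiplies $\eps$ and $t$ by the same unit. So $\beta$ and $\gamma$ do not depend on $\eps$, and they are Galois-equivariant. Lemma \ref{fact} and \eqref{sigma} give $\FM=p^{c(r)-c(r-k)}\beta$.
\end{proof}

\section{Optimality of the constants}\label{s6}

Let $k\le\min(r,d)$. Since the special fibre is reduced, $\XF$ is smooth over $\OC_K$, with log structure induced from the base, on a dense open subset. Choose a geometric closed point $x$ of this subset and \'etale coordinates $z_1,\dots,z_d$ vanishing at $x$. Let $M$ and $H$ be the stalks at $x$ of the source and target of \eqref{map}.

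\subsection{Coefficients of differential forms}

The absolute crystalline cohomology of $\Xb_n$ equals its crystalline cohomology over $\Acris/p^n$ \cite[1.18.1]{Be}. Its stalk at $x$ is therefore the de Rham complex of the henselization of $(\Acris/p^n)[z_1,\dots,z_d]$, with Frobenius induced by $z_i\mapsto z_i^p$. Let $D$ be its $k$-th cohomology group.

Expand a $k$-form in power series, and let $\lambda_j$ be the coefficient of
\[
(z_1\cdots z_k)^{p^j-1}\,dz_1\wedge\dots\wedge dz_k.
\]
On exact forms this coefficient is divisible by $p^j$. For $j\ge n$ we thus get $\Acris$-linear maps $\lambda_j:D\to\Acris/p^n$, and
\[
\lambda_{j+1}(\varphi\omega)=p^k\varphi(\lambda_j(\omega)).
\]
Let $\ell:M\to\Acris/p^n$ be the composite of the projection $M\to D$ with $\lambda_{n+1}$. The image of $M$ in $D$ is killed by $p^r-\varphi$. Hence
\begin{equation}\label{inphi}
\ell(p^rM)\subset\varphi(\Acris/p^n).
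\end{equation}

Let $\eta=\{1+z_1,\dots,1+z_k\}\in\HC^k(\Z/p^n(k)^{\log})_x$. By (b), $\iota$ sends the Kummer class of a unit to its crystalline $d\log$ class, up to sign. So the image of $\iota(\eta)$ in $D$ is $\pm\bigwedge_i dz_i/(1+z_i)$, and $\lambda_{n+1}(\iota\eta)=\pm1$.

Finally, $\Ainf$ is faithfully flat over $\Z_p[[\mu]]$. By \eqref{Fon}, $\Lambda/p^n$ embeds in $\Acris/p^n$, and for every $\Z_p[[\mu]]$-submodule $\Lambda'$ of $\Lambda/p^n$ we have
\begin{equation}\label{ff}
(\Ainf\cdot\Lambda')\cap(\Lambda/p^n)=\Lambda'.
\end{equation}
In particular each $t^{\{i\}}$ has order $p^n$ in $\Acris/p^n$.

\subsection{The Fontaine--Messing map}

\begin{proof}[Proof of Theorem \ref{A}(3) and end of the proof of Theorem \ref{B}]
Write $\alpha=\FM$, $N=r+c(r)-c(r-k)$ and $\nu=\min(n,N)$. We have $\alpha\gamma=p^N$ and $\gamma\alpha=p^N$, so $p^\nu$ kills the kernel and the cokernel.

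Put $h=\eps^{r-k}e(\eta)\in H$. Then $\ell(\gamma h)=\pm t^{\{r-k\}}$, so $\gamma h$ has order $p^n$. The element $p^{n-\nu}\gamma h$ lies in the kernel of $\alpha$ and has order $p^\nu$. Since $\ell\gamma\alpha=p^N\ell$, the map $\ell\gamma$ induces a homomorphism $\operatorname{coker}\alpha\to\Acris/p^\nu$. It sends $h$ to an element of order $p^\nu$. This proves Theorem \ref{A}(3).

In the arithmetic case take $k=r$. The class $\eta$ is already defined in the stalk on $\XF$. The same argument applies with $g\iota e^{-1}$ in place of $\gamma$, and with $\ell$ preceded by the pullback to $\Xb$.
\end{proof}

\subsection{Arbitrary morphisms}

\begin{proof}[Proof of Theorem \ref{A}(2)]
We first find $m\in M$ such that
\begin{equation}\label{elt}
p^rm=0,\qquad p^{r-1}m\notin p^rM.
\end{equation}
Let $i\ge r$ and let $y$ be a section of $\Z_p(k)$. Then $t^{\{i\}}\iota(y)$ lies in $F^r\A$, and $p^r-\varphi$ multiplies it by $p^r-p^{i+k}$. So $y\mapsto p^{n-r}t^{\{i\}}\iota(y)$ defines a morphism of complexes $\Z/p^r(k)\to\KC_n(r)$. Let $m_i\in M$ be the image of $\eta$. Then
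\[
p^rm_i=0,\qquad\ell(p^{r-1}m_i)=\pm p^{n-1}t^{\{i\}}.
\]

Let $\Lambda'$ be the $\Z_p[[\mu]]$-submodule of $\Lambda/p^n$ generated by the elements $\varphi(t^{\{l\}})=p^lt^{\{l\}}$ with $l<n$. It is a finite set, because $\mu$ is nilpotent in $\Lambda/p^n$. By \eqref{Fon}, $\varphi(\Acris/p^n)\subset\Ainf\cdot\Lambda'$. If $p^{r-1}m_i\in p^rM$, then \eqref{inphi} and \eqref{ff} give $p^{n-1}t^{\{i\}}\in\Lambda'$. These elements are pairwise distinct, so this happens for only finitely many $i$. Any other $m=m_i$ satisfies \eqref{elt}.

Suppose now that $u:M\to H$ has kernel and cokernel killed by $p^{r-1}$. Since $p^ru(m)=0$, Remark \ref{flat} gives $u(m)=p^{n-r}h'$ for some $h'\in H$. Choose $m'\in M$ with $u(m')=p^{r-1}h'$. Then $m-p^{n-2r+1}m'$ lies in the kernel of $u$, so $p^{r-1}m=p^{n-r}m'$. As $n\ge2r$, this contradicts \eqref{elt}.
\end{proof}

\end{document}
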